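\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Counting odd cycles in critical graphs via quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A problem of Gallai from 1984 asks whether every $n$-vertex $k$-critical graph has at least $n$ subgraphs that are $(k-1)$-critical. For $k=4$ these subgraphs are the odd cycles, and Ma and Yang proved that there are $\Omega(n^2)$ of them. More precisely, they found $0.02(|E(G)|-|V(G)|+1)^2$ odd cycles in every graph $G$ that is 4-critical, or is 3-connected and non-bipartite.

We give a short proof of both statements, with $0.02$ improved to $1/9$ and $1/8$ respectively. The proof is a dimension count for quadratic forms on the cycle space. It rests on the fact that the values of such a form on the seven cycles of $K_4$ add up to zero.
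\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. A graph is \emph{$k$-critical} if its chromatic number is $k$ and all its proper subgraphs are $(k-1)$-colorable. In particular, the 3-critical graphs are exactly the odd cycles. The following question dates from 1984 (see \cite[Problem 5.9]{JT}).

\begin{prob}[Gallai]
Must a $k$-critical graph with $n$ vertices have at least $n$ subgraphs that are $(k-1)$-critical?
\end{prob}

For $k\ge 4$, Stiebitz \cite{S87} found $\log_2 n$ such subgraphs, and Abbott and Zhou \cite{AZ} raised this to $\Omega(n^{1/(k-1)})$. Hare \cite{H19} gave a positive answer for $k=4$. Ma and Yang \cite{MY} then obtained $\Omega(n^{1/(k-2)})$ in general and, as their main result, determined the order of magnitude for $k=4$. Write $f(G)$ for the number of odd cycles of $G$, and put
$$t(G)=|E(G)|-|V(G)|+1.$$
Their theorem says that $f(G)\ge 0.02\,t^2(G)$ for every 4-critical graph $G$, and they note that it extends to all $k\geq 4$. Our purpose is to give a short proof of this theorem, which also yields a better constant.

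\begin{thm}\label{thm:critical}
Let $k\ge 4$. Every $k$-critical graph $G$ on $n$ vertices satisfies $f(G)\ge t^2(G)/9$. In particular,
$$f(G)\ge |E(G)|^2/81\ge n^2/36.$$
\end{thm}

\noindent The second assertion follows from the first because $G$ has minimum degree at least three. The constant $1/9$ cannot be replaced by anything larger than $1/2$, since an odd wheel $W$ is 4-critical and has $\binom{t(W)}{2}+1$ odd cycles.

Like Ma and Yang, we first treat 3-connected graphs, for which their constant was again $0.02$.

\begin{thm}\label{thm:3con}
Every 3-connected non-bipartite graph $G$ satisfies $f(G)\ge t^2(G)/8$.
\end{thm}

Three ideas in our proof come from \cite{MY}: to produce odd cycles by closing paths along a non-separating odd cycle, to treat a vertex of large degree separately, and to remove 2-cuts by induction. The difference lies in the counting, which is the long part of their argument. They pass through a sequence of signed graphs, each obtained from the last by several reductions, and find new odd cycles at every step with the help of specially built ear-decompositions. We contract one cycle, once, and then apply the linear algebra method. A single lemma on quadratic forms (Lemma~\ref{lem:key}) gives both the quadratic bound and the estimate needed at a 2-cut. Apart from textbook facts, we quote only two classical results, Lemma~\ref{lem:dirac} and Theorem~\ref{thm:KT}, both of which are also used in \cite{MY}.

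The paper is arranged as follows. Section~2 fixes notation and records some basic facts. Section~3 contains the lemma on quadratic forms and its two consequences. Theorem~\ref{thm:3con} is proved in Section~4 and Theorem~\ref{thm:critical} in Section~5. We close with some remarks and a problem.

\section{Preliminaries}

We write $d(v)$ for the degree of a vertex $v$ and $\Delta(G)$ for the maximum degree of $G$. A \emph{side} of a 2-cut $\{x,y\}$ of $G$ is the subgraph induced by $x$, $y$ and one component of $G-\{x,y\}$. Critical graphs with at least three vertices are 2-connected, and Dirac described their 2-cuts.

\begin{lem}[\cite{D53,D64}]\label{lem:dirac}
Let $\{x,y\}$ be a 2-cut of a $k$-critical graph $G$, where $k\ge4$. Then $xy\notin E(G)$ and the cut has exactly two sides. One side becomes $k$-critical when the edge $xy$ is added. In the other side $x$ and $y$ have no common neighbor, and this side becomes $k$-critical when $x$ and $y$ are identified.
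\end{lem}

A cycle $C$ of $G$ is \emph{non-separating} if $G-V(C)$ is connected. We need the following case of a theorem of Krusenstjerna-Hafstr{\o}m and Toft.

\begin{thm}[\cite{KHT}]\label{thm:KT}
If $G$ is 3-connected and $G-x$ is non-bipartite for a vertex $x$, then $G$ has a non-separating induced odd cycle that avoids $x$.
\end{thm}

The next fact is folklore.

\begin{lem}\label{lem:parity}
Any two vertices $x,y$ of a 2-connected non-bipartite graph are joined by paths of both parities.
\end{lem}

\begin{proof}
Take two disjoint paths from $\{x,y\}$ to an odd cycle, and join their ends along either arc of that cycle.
\end{proof}

Multigraphs may have parallel edges but no loops, and two parallel edges form a cycle. We call a multigraph \emph{2-connected} if it is connected, contains a cycle and has no cut-vertex. In such a multigraph any two edges lie on a common cycle, and every cycle is the start of an ear-decomposition.

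The \emph{cycle space} $\cZ(N)$ of a connected multigraph $N$ consists of the edge sets in which all degrees are even, with symmetric difference as addition. It is a vector space over $\F_2$ of dimension $t(N)$, spanned by the cycles. For an edge $e$, let $\ell_e$ be the linear form on $\cZ(N)$ with $\ell_e(Z)=1$ exactly when $e\in Z$.

A \emph{quadratic form} on a vector space over $\F_2$ is a sum of products of two linear forms. In coordinates $z_1,\dots,z_d$, the functions $z_iz_j$ with $i\le j$ are a basis of the space of quadratic forms, so this space has dimension $\binom{d+1}{2}$. By looking at monomials one sees that every quadratic form $q$ has the following properties.
\begin{itemize}
\item[(Q1)] For fixed $X$, the map $Z\mapsto q(Z+X)+q(Z)+q(X)$ is linear.
\item[(Q2)] If $q$ vanishes on the kernel of a nonzero linear form $\ell$, then $q=\ell\lambda$ for some linear form $\lambda$. (Take $\ell$ as a coordinate.)
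\item[(Q3)] The values of $q$ on any 3-dimensional subspace add up to zero. (Each monomial misses one of the three coordinates.)
\end{itemize}

The following lemma is the algebraic version of two well-known counts for 2-connected graphs; see Miltzow, Schmidt and Xia \cite[Lemmas 1 and 2]{MSX}, whose induction on ears we follow.

\begin{lem}\label{lem:2con}
Let $N$ be a 2-connected multigraph.
\begin{itemize}
\item[(a)] The cycles through any given edge span $\cZ(N)$. In particular, there are at least $t(N)$ of them.
\item[(b)] A quadratic form on $\cZ(N)$ that vanishes on every cycle is zero.
\end{itemize}
\end{lem}

\begin{proof}
(a) Build $N$ from a cycle through the given edge $e$ by adding $t(N)-1$ ears. After each addition, choose a cycle of the current multigraph through $e$ and the new ear. Together with the first cycle, these are $t(N)$ linearly independent cycles through $e$.

(b) We use induction on $t(N)$; the claim is clear if $N$ is a cycle. Let $q$ be the form and let $e$ be an edge of the last ear in an ear-decomposition. By induction, $q$ vanishes on the kernel of $\ell_e$, so $q=\ell_e\lambda$ by (Q2). Then $\lambda$ vanishes on every cycle through $e$, and $\lambda=0$ by (a).
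\end{proof}

\section{Counting cycles via quadratic forms}\label{sec:forms}

In this section $G$ is a 3-connected graph, $C$ is a non-separating induced odd cycle of $G$, and $H=G-V(C)$. We call the edges between $C$ and $H$ \emph{spokes}. Let $m$ be the number of spokes, and let $E_v$ be the set of spokes at a vertex $v\in V(C)$, so that $|E_v|=d(v)-2\geq 1$. Let $M$ be the multigraph obtained by contracting $C$ to a single vertex $r$. Then
$$t(G)=t(H)+m=t(M)+1.$$
We also note that
\begin{equation}\label{eq:2con}
M-E' \text{ is 2-connected whenever } v\in V(C) \text{ and } E'\subseteq E_v.
\end{equation}
Indeed, $H$ is connected and at least two spokes remain, so $M-E'$ is connected, has a cycle, and does not have $r$ as a cut-vertex. No $c\in V(H)$ is a cut-vertex either, since $G-\{v,c\}$ is connected.

Call a cycle of $M$ \emph{good} if it passes through $r$ and its two spokes have different ends on $C$. In $G$, a good cycle is a path between two vertices of $C$. Closing it along the two arcs of $C$ gives one odd and one even cycle, and different good cycles give different cycles of $G$. (The odd ones are the basic cycles of \cite{MY}.) So it is enough to count good cycles, and parity can be forgotten.

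\begin{lem}\label{lem:key}
Let $q$ be a quadratic form on $\cZ(M)$ that vanishes on all good cycles. Then $q(Z+X)=q(Z)$ for all $Z\in\cZ(M)$ and $X\in\cZ(H)$.
\end{lem}

\begin{proof}
Let $X$ be any cycle of $H$. By Menger's theorem, $G$ has three disjoint paths between $X$ and $C$. In $M$, these paths and $X$ form a subdivision of $K_4$. Its cycle space has dimension three and consists of $\emptyset$, $X$ and six good cycles. Hence (Q3) gives $q(X)=0$. Thus $q$ vanishes on every cycle of $H$.

Now fix a cycle $X$ of $H$. By (Q1), the map $\lambda(Z)=q(Z+X)+q(Z)$ is linear. Since cycles span $\cZ(H)$, it suffices to show that $\lambda=0$.

Let $B$ be the block of $H$ containing $X$. Each component of $H-E(B)$ contains exactly one vertex of $B$. Call two spokes \emph{compatible} if they have different ends on $C$ and their other ends lie in different components of $H-E(B)$. Three disjoint paths between $B$ and $C$ supply three pairwise compatible spokes, and every other spoke is compatible with at least one of these three. So the compatibility graph on the set of spokes is connected.

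For compatible spokes $g,g'$, take a path of $H$ that joins them. Let $N(g,g')$ be the subgraph of $M$ formed by $g$, $g'$ and all blocks of $H$ that contain an edge of this path. This subgraph is 2-connected and contains $B$, and each of its cycles is good or lies in $H$. By Lemma~\ref{lem:2con}(b), $q$ vanishes on its cycle space. As $X$ belongs to that space, we obtain
\begin{equation}\label{eq:N}
\lambda=0 \text{ on } \cZ(N(g,g')) \text{ for all compatible } g,g'.
\end{equation}

Every block $B'$ of $H$ lies in some $N(g,g')$. To see this for $B'\ne B$, let $c$ be the vertex of $B'$ closest to $B$, and let $K$ be the component of $H-c$ containing $B'-c$. Since $G-c$ is connected, some spoke $g$ ends in $K$. A path of $H$ from $g$ to a compatible spoke $g'$ must reach $B$, and it can leave $K$ only along an edge of $B'$. So $B'\subseteq N(g,g')$.

By \eqref{eq:N}, $\lambda$ therefore vanishes on $\cZ(H)$, which means that $\lambda(Z)$ depends only on the set of spokes in $Z$. This set has even size. As the compatibility graph is connected, the set is a symmetric difference of compatible pairs. For each such pair, \eqref{eq:N} shows that $\lambda$ vanishes on a cycle through that pair. Hence $\lambda=0$.
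\end{proof}

The quadratic bound now follows by counting dimensions.

\begin{lem}\label{lem:count}
With $t=t(G)$, the number of good cycles is at least
$$\binom{t}{2}-\sum_{v\in V(C)}\binom{|E_v|}{2}\ \ge\ \frac{t\,(t-\Delta(G))}{2}.$$
\end{lem}

\begin{proof}
For every pair of spokes with a common end on $C$, choose one cycle of $M$ through both. Suppose that a quadratic form $q$ on $\cZ(M)$ vanishes on the chosen cycles and on all good cycles. Every cycle of $M$ is good, or lies in $H$, or differs from a chosen cycle by an element of $\cZ(H)$. So $q$ vanishes on every cycle by Lemma~\ref{lem:key}, and $q=0$ by \eqref{eq:2con} and Lemma~\ref{lem:2con}(b).

Since $t(M)=t-1$, the quadratic forms on $\cZ(M)$ form a space of dimension $\binom t2$, and each cycle imposes one linear condition on $q$. Hence there are at least $\binom t2$ good or chosen cycles, which is the first bound. For the second, note that $\sum_v\binom{|E_v|}{2}\le m(\Delta(G)-1)/2$ and $m\le t$.
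\end{proof}

Our second application will be used at 2-cuts. It is a weaker form of a lemma of Ma and Yang \cite[Lemma 5.2]{MY}, and it is all that we need.

\begin{lem}\label{lem:edge}
Let $e=xy$ be an edge of a 3-connected graph $G$ for which $G-x$ and $G-y$ are non-bipartite. Then $e$ lies on at least $t(G)/2$ cycles of each parity.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:KT} we may choose $C$ to avoid $x$, so that $e$ is an edge of $M$. Fix a parity, and let $p$ be the number of cycles of $G$ through $e$ with that parity. Then $p$ is at least the number of good cycles through $e$.

Suppose first that $y\in V(C)$. In the 2-connected multigraph $M-(E_y\setminus\{e\})$, every cycle through $e$ is good. So Lemma~\ref{lem:2con}(a) gives $p\ge t(G)-|E_y|=t(G)-d(y)+2$. By Lemma~\ref{lem:parity}, $G-y$ contains paths of both parities from $x$ to each other neighbor of $y$, so also $p\ge d(y)-1$. Adding the two bounds gives $2p>t(G)$.

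Now suppose that $y\notin V(C)$, and let $S$ be the span of the good cycles through $e$. We claim that $\cZ(H)\subseteq S$. Let $X\in\cZ(H)$, and let $\lambda$ be any linear form on $\cZ(M)$ that vanishes on $S$. Then $q=\ell_e\lambda$ vanishes on all good cycles, so Lemma~\ref{lem:key} applies. If $e\in X$, then $\lambda(X)=q(X)=q(\emptyset)=0$. If $e\notin X$, then for a cycle $Z$ of $M$ through $e$ we have $\lambda(Z+X)=q(Z+X)=q(Z)=\lambda(Z)$, and again $\lambda(X)=0$. The claim follows.

Extend a basis of $\cZ(H)$ to a basis of $S$ by adding good cycles through $e$. By \eqref{eq:2con}, each spoke $g\in E_v$ lies on a cycle through $e$ in $M-(E_v\setminus\{g\})$, and this cycle is good. So every spoke occurs in one of the added cycles. Each added cycle has two spokes, whence $p\ge\dim S\ge t(H)+m/2\ge t(G)/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:3con}}

Lemma~\ref{lem:count} suffices unless some vertex has very large degree. In that case we count the odd cycles through this vertex, much as in \cite{MY}.

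\begin{lem}\label{lem:degree}
If $z$ is a vertex of a 3-connected non-bipartite graph $G$, then $f(G)\ge d(z)^2/4$.
\end{lem}

\begin{proof}
The graph $F=G-z$ is 2-connected. If it is non-bipartite, then Lemma~\ref{lem:parity} puts any two edges at $z$ on an odd cycle, so $f(G)\ge\binom{d(z)}2\ge d(z)^2/4$.

Otherwise, let $U$ and $W$ be the parts of $F$, containing $a$ and $b$ neighbors of $z$ respectively, where $a\ge b$. As $G$ is non-bipartite, $b\ge1$. Counting degrees in each part gives $|E(F)|\ge 2|U|\ge 2a$ and $|E(F)|\ge 3|W|-b$. Therefore
$$t(F)\ge |E(F)|-\frac{|E(F)|}{2}-\frac{|E(F)|+b}{3}=\frac{|E(F)|-2b}{6}\ge\frac{a-b}{3}.$$
Any two vertices of $F$ are joined by at least $t(F)+1$ paths: add a new edge between them and apply Lemma~\ref{lem:2con}(a). Each path from a neighbor of $z$ in $U$ to a neighbor of $z$ in $W$ forms an odd cycle with $z$. Hence
$$f(G)\ge ab\,(t(F)+1)\ge a\,(b+t(F))\ge\frac{a(a+2b)}{3}\ge\frac{(a+b)^2}{4},$$
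where the last inequality is equivalent to $(a-b)(a+3b)\ge0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:3con}]
Let $t=t(G)$. A shortest odd cycle of $G$ is induced and so misses some vertex. Thus Theorem~\ref{thm:KT} provides a non-separating induced odd cycle. If $\Delta(G)\le 3t/4$, then Lemma~\ref{lem:count} gives $f(G)\ge t^2/8$. Otherwise Lemma~\ref{lem:degree} gives $f(G)\ge 9t^2/64>t^2/8$.
\end{proof}

\section{Proof of Theorem \ref{thm:critical}}

We use induction on the number of vertices of the $k$-critical graph $G$. By Theorem~\ref{thm:3con}, we may assume that $G$ has a 2-cut. Among all sides of all 2-cuts, choose a side $A$ with $t(A)$ minimum and, subject to this, with the fewest vertices. Let $\{x,y\}$ be its 2-cut and let $B$ be the other side. Both $A+xy$ and $B+xy$ are 2-connected, because $G$ is. Let $A^*$ and $B^*$ be the $k$-critical graphs obtained from $A$ and $B$ in Lemma~\ref{lem:dirac}. Put $a=t(A)$ and $b=t(B)+1$. Then
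$$a\le b,\qquad t(G)=a+b,\qquad t(B^*)=t(B+xy)=b.$$

We check that Lemma~\ref{lem:edge} applies to the edge $xy$ of $A+xy$. Each of $A-x$ and $A-y$ contains a copy of $A^*$ with one vertex deleted. As $k\ge4$, both are non-bipartite, and in particular $A$ has at least four vertices. Suppose that $A+xy$ has a 2-cut $\{u,w\}$. Since $x$ and $y$ are adjacent in $A+xy$, deleting $u$ and $w$ leaves a component that contains neither $x$ nor $y$. This is also a component of $G-\{u,w\}$. The corresponding side $A'$ is a subgraph of $A$ with fewer vertices, and so $t(A')\le t(A)$, contrary to the choice of $A$. Hence $A+xy$ is 3-connected, and in particular $a=t(A+xy)-1\ge2$. By Lemma~\ref{lem:edge}, the number of paths of each parity from $x$ to $y$ in $A$ is at least
$$\lceil (a+1)/2\rceil=\lfloor a/2\rfloor+1\ge a/3+1.$$

Fix a path $P$ from $x$ to $y$ in $A$, of odd length if $B^*=B+xy$ and of even length otherwise. In the first case, replacing $xy$ by $P$ turns the odd cycles of $B^*$ into odd cycles of $B\cup P$. In the second case, each odd cycle of $B^*$ comes from an odd cycle of $B$, or from an odd path from $x$ to $y$ in $B$, which we close with $P$. In both cases induction gives
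$$f(B\cup P)\ge f(B^*)\ge b^2/9.$$
By Lemma~\ref{lem:2con}(a) applied to $B+xy$, there are at least $b$ paths from $x$ to $y$ in $B$. Each of them forms an odd cycle with at least $a/3$ paths of $A$ other than $P$, and none of these cycles lies in $B\cup P$. Since $a\le b$, we conclude that
$$f(G)\ge\frac{b^2}{9}+\frac{ab}{3}\ge\frac{(a+b)^2}{9}=\frac{t^2(G)}{9}.$$
This proves Theorem~\ref{thm:critical}. \qed

\section{Concluding remarks}

The first bound in Lemma~\ref{lem:count} is attained by wheels, both when $C$ is an odd rim and when $C$ is a triangle through the hub. It also gives more than Theorem~\ref{thm:3con} when the degrees are small. A 3-connected non-bipartite graph $G$ with $\Delta(G)=o(t(G))$ has at least $(1/2-o(1))\,t^2(G)$ cycles of each parity. If $G$ is cubic, then counting $C$ itself we get $f(G)\ge\binom{t(G)}2+1$, which is the value taken by odd wheels. Our argument does not decide whether this bound holds for all 4-critical graphs.

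\begin{prob}
Does every 4-critical graph $G$ satisfy $f(G)\ge\binom{t(G)}{2}+1$?
\end{prob}

\noindent The elements of $\cZ(G)$ with an odd number of edges form an affine space of dimension $t(G)-1$, and the polynomial functions of degree at most two on it form a space of dimension exactly $\binom{t(G)}2+1$. It would therefore be enough to show that no nonzero function of this kind vanishes on all odd cycles of a 4-critical graph.

\end{document}
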